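\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\one{\hat{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\Op{O_{\preceq}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The spectral threshold of the planted clique problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari, Reichman and Zeitouni asked whether the eigenvalues of a graph can distinguish $G(n,1/2)$ from the same graph with a planted clique of size $L\le(1-\eps)\sqrt n$. The exact spectrum is conjectured to determine almost every graph, so the answer is expected to depend on precision.

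We show that the answer is negative for every test, of any running time, that tolerates an error in each eigenvalue of $n^{-c}$ times the local eigenvalue spacing. Here $c>0$ is an absolute constant. We also find the limiting error of the best such test for every limit of $L/\sqrt n$ in $(0,1)$. Both results come from a coupling of the planted graph with a graph contiguous to $G(n,1/2)$, under which all $n$ eigenvalues agree to this precision.

The results also hold when the test is given the spectrum of the complement. In that setting a restriction on precision is necessary, since by a recent theorem of Xiang the two exact spectra detect cliques of size $(2+\eps)\log_2n$.
\end{abstract}

\section{Introduction}

Let $\P_0$ be the law of the random graph $G(n,1/2)$. Let $\P_{1,L}$ be the law obtained from it by adding all edges inside a uniformly random set $U$ of $L$ vertices. Given one graph, we have to decide which law it came from. Exhaustive search succeeds once $L\ge(2+\eps)\log_2n$, but all known polynomial time algorithms need $L$ of order $\sqrt n$. One of the simplest thresholds the second eigenvalue of the adjacency matrix, and it succeeds for $L\ge(1+\eps)\sqrt n$ \cite{AKS,Nad}.

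Montanari, Reichman and Zeitouni \cite{MRZ} proved that, in the Gaussian analogue of this problem, no function of the eigenvalues improves on that threshold. They left the case of graphs open. Their proof rests on rotation invariance, which graphs do not have. There is also a deeper obstacle. Haemers' conjecture \cite{Hae} says that almost every graph is determined by its spectrum. If so, exact eigenvalues are as powerful as exhaustive search, because the whole graph is encoded in their remote digits. A lower bound for graphs should therefore specify a precision. Section~\ref{sec:related} discusses the literature, and our results are as follows.

\medskip\noindent{\bf The threshold for stable tests.}
We consider tests that remain correct when each eigenvalue is perturbed by $n^{-c}$ times the typical distance to its neighbors. Such a test resolves every eigenvalue individually. It may use the extreme eigenvalues, linear statistics, gap statistics, or any combination of these. We prove that no such test is reliable for $L\le(1-\eps)\sqrt n$.

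\medskip\noindent{\bf The optimal error below the threshold.}
When $L/\sqrt n\to\beta\in(0,1)$, we compute the smallest limiting error of a stable test. It is attained by the top eigenvalue together with one linear statistic of the others.

\medskip\noindent{\bf Erasing microscopic differences.}
The main tool is a general coupling theorem. Suppose the spectra of two random graphs agree on scales slightly above the eigenvalue spacing. Then, after a few random vertices are added to each, the graphs can be coupled so that their spectra agree below the spacing.

\section{Main result for spectral detection}

Let $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ be the adjacency eigenvalues of $G$. Put
\[
\Delta_1=1,\qquad \Delta_i=n^{-1/6}\min(i,n+1-i)^{-1/3}\quad(2\le i\le n).
\]
Under $\P_0$, the top eigenvalue fluctuates on the scale $\Delta_1$, and $\Delta_i$ is the order of the spacing near $\lambda_i$. In the bulk $\Delta_i\asymp n^{-1/2}$.

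\begin{definition}
A vector $t\in\R^n$ is a \emph{$\delta$-approximation} for $G$ if $|t_i-\lambda_i(G)|\le\delta\Delta_i$ for all $i$. The \emph{$\delta$-risk} of a test $T:\R^n\to\{0,1\}$ is
\[
{\rm Risk}_\delta(T)=\P_0\big(T(t)=1\text{ for some $\delta$-approximation }t\big)+\P_{1,L}\big(T(t)=0\text{ for some $\delta$-approximation }t\big).
\]
\end{definition}

As usual, $\Q_n$ is \emph{contiguous} with respect to $\P_n$ if $\P_n(B_n)\to0$ implies $\Q_n(B_n)\to0$. Let $\Phi$ be the standard normal distribution function, and for $\beta\in[0,1)$ let
\[
\sigma_\beta^2=\frac{\beta^4}2+\sum_{q\ge3}\frac{\beta^{2q}}{2q}=-\frac12\log(1-\beta^2)-\frac{\beta^2}2+\frac{\beta^4}4 .
\]

\begin{theorem}\label{thm:main}
Let $c=1/2500$ and assume $\limsup L/\sqrt n<1$. Then $G\sim\P_{1,L}$ can be coupled with a random graph $G'$ so that the following hold.

\noindent(a) With probability tending to one, $|\lambda_i(G)-\lambda_i(G')|\le n^{-c}\Delta_i$ for all $i$, and the same holds for the complements of $G$ and $G'$.

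\noindent(b) The law $\P'$ of $G'$ is contiguous with respect to $\P_0$. If $L/\sqrt n\to\beta$, then $\limsup\|\P'-\P_0\|_{\rm TV}\le1-2\Phi(-\sigma_\beta/2)$.
\end{theorem}

\begin{corollary}\label{cor}
Assume $\limsup L/\sqrt n<1$.

\noindent(a) If $\delta\ge n^{-c}$, then $\liminf_n\inf_T{\rm Risk}_\delta(T)>0$.

\noindent(b) Suppose the eigenvalues are observed with independent ${\sf N}(0,\tau^2)$ errors, where $\tau n^c\to\infty$. Then the law of the observation under $\P_{1,L}$ is contiguous with respect to its law under $\P_0$.
\end{corollary}

\begin{proof}
On the event of Theorem~\ref{thm:main}(a), the spectrum of $G'$ is a $\delta$-approximation for $G$. Hence
\begin{equation}\label{eq:risk}
{\rm Risk}_\delta(T)\ge\P_0(T(\lambda)=1)+\P'(T(\lambda)=0)-o(1),
\end{equation}
and contiguity gives (a). On the same event $\|\lambda(G)-\lambda(G')\|_2=O(n^{-c})$, since $\sum_i\Delta_i^2=O(1)$. So the noisy spectra of $G$ and $G'$ are at total variation distance $o(1)$, which gives (b).
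\end{proof}

\begin{theorem}\label{thm:error}
If $L/\sqrt n\to\beta\in(0,1)$ and $n^{-c}\le\delta=o(1)$, then $\inf_T{\rm Risk}_\delta(T)\to2\Phi(-\sigma_\beta/2)$.
\end{theorem}

The lower bounds apply, with the same proofs, to tests that also receive a $\delta$-approximation for the complement. We have not optimized $c$. We do not settle the question for the exact eigenvalues of the adjacency matrix alone; see Section~\ref{sec:remarks}.

\subsection{Method and structure of the paper}

We set aside a few vertices and treat large and small spectral scales separately.

On scales above the spacing, planting a clique multiplies the characteristic polynomial by an essentially deterministic factor. We reproduce this factor in $G(n,1/2)$ by flipping about $n$ edges at rates that depend on the graph. A time reversal identity shows that the resulting law is contiguous to $\P_0$ (Section~\ref{sec:meso}).

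The two spectra still differ on the scale of the spacing, and we use the remaining vertices to remove this difference (Section~\ref{sec:micro}). A new vertex acts on the spectrum through its sign vector, written in the eigenbasis. Given the graph, this vector has only $n$ bits of entropy and is far from Gaussian. Given only $O(n\log n)$ bits about the spectrum, we show that it is close to Gaussian in every coordinate. We can then drive both spectra by the same Gaussian vectors, and this contracts their difference.

Section~\ref{sec:reduction} states the two steps and deduces Theorem~\ref{thm:main}.

\section{A coupling theorem and a reduction}\label{sec:reduction}

\subsection{Preliminaries and notation}

Let $\ell=n^{1/300}$, and let $K$ be an integer with $\ell^{5/4}\le K\le2\ell^{5/4}$. We prove Theorem~\ref{thm:main} for graphs on $n+K$ vertices; every large integer has this form.

Fix a small $\kappa>0$. We write $X\preceq Y$ or $X=\Op(Y)$ if $|X|\le n^{C\kappa}Y$ for large $n$, where $C$ is an absolute constant. Other constants $C,c'$ may depend on $\kappa$ and on $\limsup L/\sqrt n$. An event holds \emph{w.h.p.} if its probability tends to one. It holds \emph{w.o.p.} if its probability is at least $1-n^{-D}$ for every $D$ and all large $n$.

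For a graph $G$ on $N\in[n,n+K]$ vertices, let $x_e=1$ if $e$ is an edge and $x_e=-1$ otherwise, and let $\Sigma(G)=\sum_ex_e$. Let $H$ be the symmetric matrix with zero diagonal and $H_{ij}=x_{ij}/\sqrt n$, and let $R(z)=(H-z)^{-1}$. Let $\one$ be the normalized all-ones vector and $H_\perp$ the compression of $H$ to $\one^\perp$. The eigenvalues of $H_\perp$ are $\nu_1\ge\dots\ge\nu_{N-1}$, with orthonormal eigenvectors $u_a\in\R^N$.

We write $z=E+i\eta$. The Stieltjes transform $m=m(z)$ of the semicircle law satisfies $m+1/m+z=0$ and $|m|\le1$. Put $\eta_0=n^{-1+10\kappa}$ and
\[
\cD=\{|E|\le10,\ \eta_0\le\eta\le10\},\qquad \Psi(z)=(n\eta)^{-1/2}+n^{-1/4}.
\]

Our input from random matrix theory is the following result of Erd\H os, Yau and Yin \cite{EYY}, in the form given in \cite[Section 2]{BK}. Let $G\sim G(n,1/2)$. For every $\kappa>0$, w.o.p.,
\begin{equation}\label{eq:ll}
\max_{i,j}|R_{ij}-m\delta_{ij}|\le n^\kappa\Big(\sqrt{\frac{\im m}{n\eta}}+\frac1{n\eta}\Big)\quad\text{for all }|E|\le20,\ n^{-1+\kappa}\le\eta\le20 .
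\end{equation}
Moreover (\emph{rigidity}), w.o.p.\ the $i$-th eigenvalue of $H$ is within $n^{\kappa-2/3}\min(i,n+1-i)^{-1/3}$ of the corresponding quantile of the semicircle law, for all $i$. For $G(N,1/2)$ with $N\le n+K$, rescaling changes $m$ by $O(\sqrt{K/n})$. So the left side of \eqref{eq:ll} is w.o.p.\ at most $n^\kappa\Psi$ on $\cD$.

We use two standard remarks.

\emph{Switching.} Suppose the law of a matrix is invariant under conjugation by diagonal sign matrices, and $\max|R_{ij}-m\delta_{ij}|\le\Lambda$ w.o.p. Then $|\<a,Rb\>-m\<a,b\>|\le n^\kappa\Lambda$ w.o.p.\ for fixed unit vectors $a,b$. Indeed, conjugate by independent signs. The off-diagonal part is then a quadratic polynomial in these signs with variance $O(\Lambda^2)$, and hypercontractivity applies. Here and below, estimates for fixed parameters are made uniform by a polynomially fine net.

\emph{Logarithms.} For a symmetric matrix $M$ and $\eta>0$, let $\cL_M(z)=\sum_i\log(\lambda_i(M)-z)$, with principal logarithms. Then $-\pi^{-1}\im\cL_M(z)$ is the Poisson average at $z$ of the counting function $t\mapsto\#\{i:\lambda_i(M)<t\}$. The counting function changes by at most one under a rank one perturbation, a change of one off-diagonal pair, or a compression to a hyperplane. In these cases $\cL_M$ changes by the principal logarithm of the ratio of determinants. In particular
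\begin{equation}\label{eq:comp}
\cL_{H_\perp}=\cL_H+\log\<\one,R\one\>.
\end{equation}

\begin{definition}
A graph is \emph{typical} if $\|H\|\le4$, $|\Sigma(G)|\le n^{1+\kappa}$, $\big|\|H\one\|_2^2-1\big|\le n^{2\kappa-1/4}$, and
\[
|\<a,R(z)b\>-m\<a,b\>|\le n^{4\kappa}\Psi(z)\qquad\text{for all }z\in\cD\text{ and }a,b\in\{e_1,\dots,e_N,\one\}.
\]
\end{definition}

By the above and hypercontractivity, $G(N,1/2)$ is typical w.o.p.

\begin{lemma}\label{lem:typ}
Let $G$ be typical, and put $t_a=\<u_a,H\one\>$.

\noindent(a) On $\cD$ we have $n^{-1}\sum_a(\nu_a-z)^{-1}=m+\Op(\Psi)$. An interval of length $s$ contains at most $Cn(s+\eta_0)$ of the $\nu_a$. Also $\|u_a\|_\infty^2\preceq1/n$ and $t_a^2\preceq1/n$.

\noindent(b) $\lambda_1(G)=N/2+\Sigma(G)/N+\Op(n^{-1/4})$ and $2\lambda_{a+1}(G)+1=\sqrt n\,\nu_a+\Op(1/n)$. The same holds for the complement, with $H$ replaced by $-H$.
\end{lemma}

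\begin{proof}
(a) The resolvent of $H_\perp$ is $R-R\one\one^{\sf T}R/\<\one,R\one\>$, and $|m|\ge c'$ on $\cD$. So its diagonal entries are $m+O(n^{4\kappa}\Psi)$, and in particular bounded. Taking imaginary parts gives the bounds on the counts and on $u_a$. For $t_a$, take the imaginary part at $z=\nu_a+i\eta_0$ of
\[
-1/\<\one,R\one\>=z-\<\one,H\one\>+\sum_bt_b^2/(\nu_b-z).
\]

(b) Let $A$ be the adjacency matrix. In the basis $(u_a),\one$, the matrix $(2A+I)/\sqrt n$ is ${\rm diag}(\nu)$ bordered by $t$, with corner entry $\alpha=(N+2\Sigma(G)/N)/\sqrt n$. Its top eigenvalue is $\alpha+\|t\|_2^2/\alpha+O(1/n)$, and $\|t\|_2^2=1+\Op(n^{-1/4})$. This gives the formula for $\lambda_1$.

By interlacing, its $(a+1)$-st eigenvalue is at most $\nu_a$. For $0<s<1$, part (a) gives $\sum_{b\le a}t_b^2/(\nu_b-\nu_a+s)\preceq1+1/(ns)$. This sum is less than $\alpha-4$ for some $s\preceq n^{-3/2}$. By the Schur complement, the principal submatrix indexed by the corner and by $b\le a$ then exceeds $\nu_a-s$. Hence the $(a+1)$-st eigenvalue is at least $\nu_a-s$.
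\end{proof}

\subsection{The coupling theorem}

For a random graph $G_0$ on $n$ vertices, let $G_k$ be obtained by adding $k$ vertices, with all new pairs independent and uniform. Call $G_0$ \emph{admissible} if its law is at most $e^n\P_0$ and each $G_k$, $0\le k\le K$, is typical w.o.p.

\begin{theorem}\label{thm:couple}
Let $G_0,G_0'$ be admissible, and coupled so that w.h.p.
\begin{equation}\label{eq:meso}
\cL_{H_\perp}(z)-\cL_{H'_\perp}(z)\preceq\Psi(z)\qquad\text{for all }z\in\cD .
\end{equation}
Then on an extension of the probability space there are copies of $G_K$ and $G_K'$ such that, w.h.p.,

\noindent(i) $|\nu_a-\nu'_a|\preceq1/n$ for all $a$;

\noindent(ii) $|\nu_a-\nu'_a|\preceq\ell^{-1/8}/n$ whenever $|\nu'_a|\le2-2\ell^{-1/4}$;

\noindent(iii) $\Sigma(G_K)-\Sigma(G'_K)=\Sigma(G_0)-\Sigma(G'_0)+\Op(K\sqrt n)$.
\end{theorem}

\begin{proposition}\label{prop:meso}
Assume $\limsup L/\sqrt n<1$. Then $G_0\sim\P_{1,L}$ is admissible. It can be coupled with a graph $G_0'$ so that w.h.p.\ \eqref{eq:meso} holds and $\Sigma(G_0)-\Sigma(G_0')\preceq\sqrt n$. The law of $G_0'$ is at most $(n^2+1)\P_0$ and satisfies Theorem~\ref{thm:main}(b).
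\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

The graph $G_0'$ of Proposition~\ref{prop:meso} is admissible, by the bound on its law. Apply Theorem~\ref{thm:couple} and let $G'=G'_K$. Adding independent uniform pairs preserves (b). After a random relabeling, $G_K$ has the planted law on $n+K$ vertices.

By Lemma~\ref{lem:typ}(b) and (iii), the top eigenvalues differ by $\Op(n^{-1/4})$. Now let $i=a+1\ge2$. If $|\nu'_a|\le2-2\ell^{-1/4}$, then (ii) gives
\[
|\lambda_i-\lambda_i'|\preceq\ell^{-1/8}n^{-1/2}\preceq\ell^{-1/8}\Delta_i .
\]
Otherwise we use rigidity, which holds for $G'$ by the bound on its law. With interlacing, it shows that $i$ is within $Cn\ell^{-3/8}$ of an end of the spectrum. Then $\Delta_i\ge c'\ell^{1/8}n^{-1/2}$, and (i) gives the same bound. Complements are treated in the same way. Since $\ell^{-1/8}=n^{-1/2400}$, it remains to take $\kappa$ small. \qed

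\section{Proof of Theorem \ref{thm:couple}}\label{sec:micro}

\subsection{A new vertex is Gaussian in the eigenbasis}

We first show that predicting the eigenvectors, even weakly, is a very rare event.

\begin{lemma}\label{lem:ld}
Let $G\sim G(N,1/2)$, and let $w_1,\dots,w_{N-1}$ be fixed unit vectors. With probability at least $1-\exp(-n^{1+2\kappa})$ we have $\sum_a|\<u_a,w_a\>|\le n^{11/12+\kappa}$.
\end{lemma}

\begin{proof}
Let $\eta=n^{-1/6}$. For a graph $G'$, let $P'_a$ be the spectral projection of $H'_\perp$ for the interval $[\nu'_a-\eta,\nu'_a+\eta]$. For uniform $G'$, the matrix $\E P_a'$ commutes with all permutations and annihilates $\one$. It is therefore a multiple of the projection onto $\one^\perp$. Its trace is at most $Cn\eta$ by Lemma~\ref{lem:typ}(a), so $\E\|P'_aw_a\|_2^2\le C\eta$. Hence at least half of all graphs $G'$ satisfy $\sum_a\|P'_aw_a\|_2\le Cn\sqrt\eta$.

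By the bounded differences inequality, with the stated probability $G$ differs from such a $G'$ in at most $n^{3/2+\kappa}$ pairs. Then $\|H_\perp-H'_\perp\|_F^2\le8n^{1/2+\kappa}$. The Hoffman--Wielandt inequality gives
\[
\sum_a\|(H'_\perp-\nu'_a)u_a\|_2^2\le2\|H_\perp-H'_\perp\|_F^2+2\sum_a(\nu_a-\nu_a')^2\le32n^{1/2+\kappa}.
\]
Finally $|\<u_a,w_a\>|\le\|P'_aw_a\|_2+\eta^{-1}\|(H'_\perp-\nu'_a)u_a\|_2$. Summing and using Cauchy--Schwarz gives the bound $Cn\sqrt\eta+Cn^{3/4+\kappa/2}/\eta\le n^{11/12+\kappa}$.
\end{proof}

Let $\cS(G)$ consist of $\Sigma(G)$ and of $\nu$ rounded down to multiples of $n^{-10}$. It takes at most $e^{Cn\log n}$ values. Let $\Theta$ be the $N\times(N-1)$ matrix with columns $u_a$, and let $v_1,\dots,v_N$ be its rows.

\begin{lemma}\label{lem:gauss}
Let $G_0$ be admissible, $k<K$ and $G=G_k$. Let $x\in\{\pm1\}^N$ be the sign vector of the next vertex. Then $(G,x)$ can be coupled with a standard Gaussian vector $g\in\R^{N-1}$, independent of $\cS(G)$, so that $\E\|\Theta^{\sf T}x-g\|_\infty\preceq n^{-1/96}$.
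\end{lemma}

\begin{proof}
Apply Kantorovich duality for each value of $\cS=\cS(G)$. It suffices to bound $\E f(\Theta^{\sf T}x)-\E f(g)$, where $f$ depends on $\cS$ and is $1$-Lipschitz for $\|\cdot\|_\infty$, and $g$ is independent of everything else. Note that $\|\nabla f\|_1\le1$ almost everywhere.

Let $\sigma=n^{-1/96}$ and $F(y)=\E_gf(y+\sigma g)$, so that $F-f\preceq\sigma$. Gaussian integration by parts gives
\[
\nabla^4F(y)[v^{\otimes4}]=\sigma^{-3}\,\E_g\big[\<\nabla f(y+\sigma g),v\>\,{\sf H}(g,v)\big],\qquad{\sf H}(g,v)=\<g,v\>^3-3\|v\|_2^2\<g,v\>.
\]
We will use the identity $\E\,{\sf H}(g,v){\sf H}(g,v')=6\<v,v'\>^3$.

\emph{Interpolation.} Let $\xi\in\R^N$ be independent of $G$, with independent coordinates. Each is standard Gaussian with probability $s$ and a uniform sign otherwise. Put $y=\Theta^{\sf T}\xi$ and $I(s)=\E F(y)$. We must bound $I(1)-I(0)$, and clearly $|I(n^{-3})-I(0)|\le1/n$.

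A Gaussian $\gamma$ and a uniform sign $\varsigma$ share their first three moments. By Taylor's formula, for smooth $\chi$ with bounded derivatives,
\[
\E\chi(\gamma)-\E\chi(\varsigma)=\int J(\tau)\chi''''(\tau)\,d\tau,\qquad J(\tau)=\tfrac16\big[\E(\gamma-\tau)_+^3-\E(\varsigma-\tau)_+^3\big].
\]
The function $J$ is even, and $|J|\le C\phi$, where $\phi$ is the Gaussian density. Put $h_j=(J/\phi)(\xi_j)$ if the $j$-th coordinate is Gaussian, and $h_j=0$ otherwise. Then $|h_j|\le C$ and
\[
sI'(s)=\E\sum_jh_j\nabla^4F(y)[v_j^{\otimes4}].
\]
Note that all the derivatives are evaluated at the same point $y$.

\emph{Conditioning.} Let $\hat y$ be $y$ truncated to $[-n,n]^{N-1}$ and rounded to multiples of $n^{-10}$. Replacing $y$ by $\hat y$ and discarding atypical $G$ changes $sI'(s)$ by $O(1/n)$. The pair $Y=(\cS,\hat y)$ takes at most $e^{Cn\log n}$ values, and $\nabla f(\hat y+\sigma g)$ is a function of $(Y,g)$. Therefore
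\[
s|I'(s)|\le\sigma^{-3}\E\|Z\|_\infty+O(1/n),\qquad Z=\E\Big[{\bf1}_{G\text{ typical}}\sum_jh_jv_j{\sf H}(g,v_j)\,\Big|\,Y,g\Big].
\]
Given $Y$, each coordinate $Z_a$ is a cubic polynomial in $g$. To compute its second moment, take two conditionally independent copies $(G,h),(G',h')$ given $Y$, and let $O=\Theta\Theta'^{\sf T}$. Then
\[
\E[Z_a^2\mid Y]=6\,\E\Big[{\bf1}_{G,G'\text{ typical}}\sum_{j,j'}h_jh'_{j'}u_a(j)u'_a(j')O_{jj'}^3\,\Big|\,Y\Big]\preceq\frac1n\E\Big[\sum_{j,j'}|O_{jj'}|^3\,\Big|\,Y\Big].
\]
By Gaussian hypercontractivity, $\E\|Z\|_\infty\preceq(n^{-1}\E\sum|O_{jj'}|^3)^{1/2}$.

\emph{The overlap.} The matrix $(O_{jj'}^2)$ is doubly substochastic. Birkhoff's theorem gives
\[
\sum_{j,j'}|O_{jj'}|^3\le\max_\Pi\tr(\Pi^{\sf T}O)=\max_\Pi\sum_a\<u_a,\Pi u'_a\>,
\]
where $\Pi$ ranges over signed permutation matrices. Fix $\Theta'$. By Lemma~\ref{lem:ld}, admissibility and a union bound, the maximum exceeds $n^{11/12+\kappa}$ with unconditional probability at most $q=e^n2^NN!\exp(-n^{1+2\kappa})$. Conditionally on $Y=\mathsf y$, this probability is at most $q/\P(Y=\mathsf y)$. Averaging over $\mathsf y$ gives at most $e^{Cn\log n}q\le1/n$. Since $\sum|O_{jj'}|^3\le N$ always, we get $\E\sum|O_{jj'}|^3\preceq n^{11/12}$.

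Thus $s|I'(s)|\preceq\sigma^{-3}n^{-1/24}=\sigma$. Integrating over $s\in[n^{-3},1]$ costs a factor $3\log n$.
\end{proof}

\subsection{Gaussian vertices erase microscopic differences}

We start with a bound on the initial difference.

\begin{lemma}\label{lem:apriori}
If two typical graphs on $n$ vertices satisfy \eqref{eq:meso}, then $\|\nu-\nu'\|_\infty\preceq1/n$.
\end{lemma}

\begin{proof}
Let $F$ be the difference of the counting functions of $\nu$ and $\nu'$. By \eqref{eq:meso}, there is $\eta_1$ with $\eta_0\le\eta_1\preceq1/n$ such that the Poisson averages of $F$ at height $\eta_1$ are at most $1/4$ in absolute value on $[-10,10]$. By Lemma~\ref{lem:typ}(a), $|F(t+s)-F(t)|\le Cn\min(|s|+\eta_1,1)$. Comparing $F(t)$ with its average gives $\|F\|_\infty\le Cn\eta_1\log n\preceq1$.

Suppose $|\nu_a-\nu'_a|=2s$. Between these two points $F$ has constant sign and $|F|\ge1$. The average at their midpoint is therefore at least $1-(1+\|F\|_\infty)\eta_1/s$ in absolute value. Hence $s\preceq1/n$.
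\end{proof}

\noindent{\bf The coupling.}
Suppose copies $\hat G_k,\hat G'_k$ of $G_k,G_k'$ have been constructed, starting from $G_0,G_0'$. Draw a fresh standard Gaussian vector $g=g^{(k)}$. Draw $\hat G_{k+1}$ from the conditional law of $G_{k+1}$, in the coupling of Lemma~\ref{lem:gauss}, given that the summary of $G_k$ is $\cS(\hat G_k)$ and the Gaussian vector is $g$. Draw $\hat G'_{k+1}$ in the same way, using the same $g$.

By induction these graphs have the right laws. Removing the last vertex of $\hat G_{k+1}$ need not give $\hat G_k$, but it gives a graph with the same summary $\cS$. So each step changes $\Sigma$ by $\Op(\sqrt n)$ w.o.p., which proves (iii).

Let $\delta=\ell^{-3/2}$. In each step $\|\Theta^{\sf T}x-g\|_\infty\le\delta$ for both graphs, except with probability $\Op(n^{-1/96}/\delta)$. Since $Kn^{-1/96}/\delta\le2n^{-1/800}$, this holds w.h.p.\ in all steps.

Write $\mu,\mu'$ for the spectra $\nu(\hat G_k),\nu(\hat G'_k)$. Put $d=d^{(k)}=\mu-\mu'$ and $\mu(s)=\mu'+sd$ for $s\in[0,1]$. Let $\Omega_k$ be the event that \eqref{eq:meso} holds, and that in the first $k$ steps all graphs involved are typical, the bound just stated holds, and
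\begin{equation}\label{eq:conc}
\|g\|_\infty\preceq1,\qquad\|g\|_2\le2\sqrt n,\qquad\sum_b\alpha_b(g_b^2-1)\preceq\|\alpha\|_2 .
\end{equation}
Here $\alpha_b$ is any of $1/(\mu_b(s)-z)$, $d_b/(\mu_b(s)-z)$ and $d_b/((\mu_b-z)(\mu'_b-z))$, with $z\in\cD$ and $s\in[0,1]$. As $g$ is independent of the past, \eqref{eq:conc} holds w.o.p. Thus $\Omega_K$ holds w.h.p. The pathwise estimates for step $k$ below hold on $\Omega_{k+1}$.

\medskip\noindent{\bf Step 1: one vertex.}
Let $B(\mu,y,\alpha)$ be ${\rm diag}(\mu)$ bordered by $y/\sqrt n$, with corner entry $\alpha$ in a position denoted $*$. Let $\psi_a$ be its eigenvectors and $\Lambda_a$ its eigenvalues. Its resolvent has $(*,*)$ entry $1/(\alpha-z-S)$, where $S(z)=n^{-1}\sum_by_b^2/(\mu_b-z)$. Also
\begin{equation}\label{eq:evec}
(\Lambda_a-\mu_b)\psi_a(b)=y_b\psi_a(*)/\sqrt n .
\end{equation}

When a vertex is added, we extend the basis $(u_a)$ by the unit vector proportional to $e_{N+1}-N^{-1}\sum_{j\le N}e_j$. In this basis the new compression is $B(\nu,y,\alpha)$, with
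\[
y=\sqrt{N/(N+1)}\,\big(\Theta^{\sf T}x-\sqrt{n/N}\,t\big),\qquad|\alpha|\le3/\sqrt n .
\]
So $\|y-g\|_\infty\le2\delta$ and $|\alpha|\le\delta$. By Weyl's inequality, replacing $\nu$ by $\mu$ costs $n^{-10}$.

Move $(y,\alpha)$ to $(g,0)$ along a segment. Along it $S=m+\Op(\Psi+\delta)$, by Lemma~\ref{lem:typ}(a) and \eqref{eq:conc}. Since $|z+m|\ge1$, the $(*,*)$ entry is bounded at some height $\eta\preceq1/n$. Hence $\psi_a(*)^2\preceq1/n$. By \eqref{eq:evec} and the bound on the counts, $\sum_b|\psi_a(b)|\preceq1$. The derivative of $\Lambda_a$ along the segment is then $\Op(\delta/n)$. Thus
\begin{equation}\label{eq:step}
\nu_a(\hat G_{k+1})=\Lambda_a\big(B(\mu,g,0)\big)+\Op(\delta/n),
\end{equation}
and likewise for the second graph. Weyl's inequality and Lemma~\ref{lem:apriori} now give $\|d^{(k)}\|_\infty\preceq(1+K\delta)/n\preceq1/n$ for all $k$. This proves (i).

It follows that, for $z\in\cD$ and $1\le j\le4$,
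\begin{equation}\label{eq:sums}
\sum_b|\mu_b(s)-z|^{-j}\preceq n\eta^{1-j}.
\end{equation}
Consequently the estimates $S=m+\Op(\Psi)$ and $\psi_a(*)^2\preceq1/n$ hold for $B(\mu(s),g,0)$, for every $s$.

\medskip\noindent{\bf Step 2: closeness above the spacing persists.}
Let $D_k(z)=\sum_b[\log(\mu_b-z)-\log(\mu'_b-z)]$, and let $\eta\ge\ell/n$. Let $S$ and $\tilde S$ correspond to $(\mu,g)$ and $(\mu',g)$. By \eqref{eq:step} and the Schur complement formula,
\[
D_{k+1}(z)=D_k(z)+\log\frac{z+S}{z+\tilde S}+\Op(\delta).
\]
By \eqref{eq:conc} and \eqref{eq:sums}, we have $S-\tilde S=-D_k'(z)/n+\Op(\ell^{-3/2})$, $D_k'/n\preceq\ell^{-1}$ and $D_k''/n^2\preceq\ell^{-2}$. Also $1/(z+\tilde S)=-m+\Op(\ell^{-1/2})$. Therefore
\[
D_{k+1}(z)=D_k(z)+m(z)D_k'(z)/n+\Op(\ell^{-3/2})=D_k\big(z+m(z)/n\big)+\Op(\ell^{-3/2}).
\]
The map $z\mapsto z+m(z)/n$ increases $\eta$ and moves $z$ by at most $1/n$. Iterating and using \eqref{eq:meso}, we obtain for all $k\le K$
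\begin{equation}\label{eq:Dk}
D_k(z)\preceq\ell^{-1/2}+K\ell^{-3/2}\preceq\ell^{-1/4}\qquad(|E|\le9,\ \ell/n\le\eta\le9).
\end{equation}

\medskip\noindent{\bf Step 3: contraction.}
From now on $\eta=\ell/n$, $\rho=\ell^{-1/8}$, and $\psi_a,\Lambda_a$ refer to $B(\mu(s),g,0)$. First order perturbation theory and \eqref{eq:step} give
\[
d^{(k+1)}=\int_0^1M(s)d\,ds+\Op(\delta/n),\qquad M_{ab}(s)=\psi_a(b)^2 .
\]
(At multiple eigenvalues, use analytic branches of eigenvectors.) The rows of $M$ sum to at most one and its columns sum to one. By \eqref{eq:evec},
\[
M_{ab}\ge F_{ab}:=\frac{g_b^2\psi_a(*)^2}{n\big((\Lambda_a-\mu_b(s))^2+\eta^2\big)} .
\]
We show that $F$ nearly annihilates $d$, although it carries a definite part of each bulk column.

For $z=\Lambda_a+i\eta$, estimates \eqref{eq:conc}, \eqref{eq:sums} and \eqref{eq:Dk} give
\[
(Fd)_a=\frac{\psi_a(*)^2}{\ell}\im\sum_b\frac{g_b^2d_b}{\mu_b(s)-z}=\frac{\psi_a(*)^2}\ell\big(\im D_k(z)+\Op(\ell^{-1/2})\big)\preceq\frac{\ell^{-5/4}}n .
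\]
Let $J_k=\{b:|\mu'_b|\le2-\rho^2(1+k/K)\}$. For $b\in J_k$ and $z=\mu_b(s)+i\eta$ we have $\im m(z)\ge c'\rho$, so
\[
\sum_aF_{ab}=\frac{g_b^2}{\ell}\im\frac{-1}{z+S(z)}=\frac{g_b^2}\ell\big(\im m(z)+\Op(\ell^{-1/2})\big)\ge\frac{c'\rho g_b^2}{\ell}.
\]
If $a\in J_{k+1}$ and $b\notin J_k$, then $|\Lambda_a-\mu_b(s)|\ge\rho^2/(2K)$. Hence $\sum_{b\notin J_k}M_{ab}\preceq K^2/(n\rho^4)\le\delta$, by \eqref{eq:evec}.

Let $\tilde d^{(k)}$ be $d^{(k)}$ with the coordinates outside $J_k$ set to zero, and let $P=\int_0^1(M-F)\,ds$, a nonnegative matrix. We have shown that
\[
d^{(k+1)}_a=(P\tilde d^{(k)})_a+\Op(\ell^{-5/4}/n)\qquad(a\in J_{k+1}).
\]
Take $p=1/\kappa$. By Jensen's inequality and the bounds on the row and column sums,
\[
\|P\tilde d^{(k)}\|_p^p\le\sum_b\Big(1-\frac{c'\rho}{\ell}\min(g_b^2,1)\Big)|\tilde d^{(k)}_b|^p .
\]
Let $X_k=(\E[{\bf1}_{\Omega_k}\|\tilde d^{(k)}\|_p^p])^{1/p}$. The vector $g$ is independent of $\Omega_k$ and $\tilde d^{(k)}$, and $n^{1/p}\preceq1$. So Minkowski's inequality gives
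\[
X_{k+1}\le(1-c'\rho/\ell)X_k+\Op(\ell^{-5/4}/n).
\]
As $K\rho/\ell\ge\ell^{1/8}$, we conclude that $X_K\preceq(\ell/\rho)\ell^{-5/4}/n=\ell^{-1/8}/n$. Markov's inequality gives (ii). \qed

\section{The planted clique and a tilted random graph}\label{sec:meso}

In this section $\beta=L/\sqrt n\le\beta_0<1$, and
\[
\varphi(w)=\log(1+\beta w)-\beta w+\frac{\beta^2w^2}2=-\sum_{q\ge3}\frac{(-\beta w)^q}q .
\]
We show that planting the clique shifts $\cL_H$ by $\varphi(m)$. We then produce the same shift by a contiguous change of measure.

\subsection{The effect of the clique}

\begin{lemma}\label{lem:plant}
Let $H$ come from $G(N,1/2)$, and let $H^{\rm p}$ come from the same graph with a clique planted on a fixed set $U$ of size $L$. W.o.p.\ the planted graph is typical, and $\cL_{H^{\rm p}}-\cL_H=\varphi(m)+\Op(\Psi)$ on $\cD$.
\end{lemma}

\begin{proof}
Let $H^0$ be $H$ with its $U\times U$ block replaced by $-I/\sqrt n$, and let $R^0$ be its resolvent. Then $H^{\rm p}=H^0+\beta\one_U\one_U^{\sf T}$, where $\one_U$ is the normalized indicator of $U$. The usual bound on the norm of a random sign matrix gives $\|H-H^0\|\le n^{\kappa-1/4}$ w.o.p.

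\emph{Stability.} Fix $H^0$ and $z\in\cD$. Put $\Lambda=n^{2\kappa}\Psi(z)\le n^{-\kappa}$, and suppose $\max|R^0_{ab}-m\delta_{ab}|\le\Lambda$. Pass from $H^0$ to $H$ one entry at a time. First restore the $L$ diagonal entries, then add the $\binom L2$ independent signs. Stop if some entry of the current resolvent $R$ has moved by more than $\Lambda/2$. Until then $|R_{ab}|\le\delta_{ab}+2\Lambda$.

The diagonal steps change $R_{ab}$ by $O(n^{-1/2}(1+L\Lambda^2))$ in total. Adding $s=\pm n^{-1/2}$ at the pair $ij$ changes $R_{ab}$ by
\[
-s(R_{ai}R_{jb}+R_{aj}R_{ib})+O\big(n^{-1}(|R_{ai}|+|R_{aj}|)(|R_{ib}|+|R_{jb}|)\big).
\]
The remainders sum to $O(n^{-1/2}+\Lambda^2)$. The first terms are martingale increments whose squares sum to $O(n^{-1}(1+L\Lambda^2)^2)$. By Azuma's inequality, w.o.p.\ the total change is at most $n^{\kappa/2}(n^{-1/2}+\Lambda^2)=o(\Lambda)$, and we never stop.

The determinant is multiplied by $1+R_{ii}/\sqrt n$ in a diagonal step. In an off-diagonal step it is multiplied by $(1+sR_{ij})^2-s^2R_{ii}R_{jj}$. Another application of Azuma's inequality gives, w.o.p.,
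\begin{equation}\label{eq:H0}
\cL_H-\cL_{H^0}=\beta m-\beta^2m^2/2+\Op(\Psi).
\end{equation}

\emph{The local law for $H^0$.} On the top side $\eta=10$ of $\cD$, the bound $\max|R^0_{ab}-m\delta_{ab}|<n^{2\kappa}\Psi$ holds w.o.p., by the bound on $\|H-H^0\|$. Suppose it holds there but fails elsewhere in $\cD$. By continuity, equality holds at some point $z$ that is determined by $H^0$. By stability, w.o.p.\ the resolvent of $H$ then has an error of at least $n^{2\kappa}\Psi/2$ at $z$. This contradicts the local law for $H$. So w.o.p.\ the bound holds throughout $\cD$, and so does \eqref{eq:H0}.

\emph{The rank one part.} By switching, $\<a,R^0b\>=m\<a,b\>+O(n^{3\kappa}\Psi)$ for $a,b\in\{e_i,\one,\one_U\}$. The resolvent of $H^{\rm p}$ is
\[
R^0-\frac{\beta R^0\one_U\one_U^{\sf T}R^0}{1+\beta\<\one_U,R^0\one_U\>}.
\]
We have $|1+\beta m|\ge1-\beta_0$, and $\beta\<a,\one_U\>^2\le n^{-1/2}$ for $a\in\{e_i,\one\}$. This gives the resolvent bounds required of a typical graph. The other requirements follow from $\|H^{\rm p}-H\|\le1+o(1)$, $\|(H^{\rm p}-H)\one\|_2\le2n^{\kappa-1/4}$ and $L^2\le n$. Finally, $\cL_{H^{\rm p}}-\cL_{H^0}=\log(1+\beta m)+\Op(\Psi)$.
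\end{proof}

\subsection{The tilt, and proof of Proposition \ref{prop:meso}}

Now $N=n$, and we identify graphs with sign vectors $x=(x_e)$. Let $r=(1+\beta_0)/2$. For $|w|=r$ put $\zeta=-w-1/w$, so that $m(\zeta)=w$. These points form an ellipse $\mathcal C$ around $[-2,2]$. We write $\<\!\<\cdot\>\!\>$ for the average over the circle $|w|=r$. Fix a compact neighborhood $\cN$ of $\mathcal C$ disjoint from $[-2,2]$. When working on $\cN$ we take $\Psi=n^{-1/2}$.

Let $\cG$ be the set of typical graphs for which $\|H\|\le2+n^{-1/2}$ and, on $\cN$,
\begin{gather*}
\max_{i,j}|R_{ij}-m\delta_{ij}|+|\<\one,R\one\>-m|\preceq n^{-1/2},\\
|\tr R-nm|+|\tr R^2-nm'|\preceq1 .
\end{gather*}
With suitable fixed exponents in these bounds, $\cG$ holds w.o.p.\ under $\P_0$. For the first line use \eqref{eq:ll} and switching when $|\eta|\ge n^{-1/2}$, noting that $|\im m|=O(|\eta|)$ on $\cN$. Closer to the real axis, use Lipschitz continuity. The second line follows from rigidity.

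For a pair $e=ij$, let $R^e$ be the resolvent of $H$ with that pair set to zero. Define
\[
b_e=b+\frac1{2\sqrt n}\<\!\<\varphi(1/w)R^e_{ij}(\zeta)\>\!\>,\qquad b=\frac{\binom L2}{n(n-1)},\qquad V=2\sum_ex_eb_e .
\]
The number $b_e$ is real and does not depend on $x_e$. Choose $\omega$ with $1/n\le\omega\preceq1/n$ such that $|b_e|\le\omega/2$ on $\cG$. Redefine $b_e=0$ wherever it is undefined or violates this bound; it still does not depend on $x_e$.

\medskip\noindent{\bf The dynamics.}
For $\theta\in[-1,1]$, let $\mathsf P_\theta$ be the law of the following chain $(x(t))_{t\le1}$. It starts from $\P_0$, and each $x_e$ flips at rate $\omega-\theta x_eb_e$. Let $\mathsf Q_\theta$ be the time reversal of $\mathsf P_{-\theta}$. Each jump has the same rate under $\mathsf P_\theta$ as its reverse has under $\mathsf P_{-\theta}$. So only the holding times contribute to the likelihood ratio, and
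\begin{equation}\label{eq:LR}
\frac{d\mathsf P_\theta}{d\mathsf Q_\theta}=e^{\theta\Lambda_1},\qquad\Lambda_t=\int_0^tV(x(s))\,ds .
\end{equation}
Under $\mathsf Q_\theta$ the final state is uniform. Applying the same identity on $[0,t]$, we get for every set $B$ of graphs
\begin{equation}\label{eq:dens}
\mathsf P_\theta\big(x(t)\in B,\ \theta\Lambda_t\le M\big)\le e^M\P_0(B).
\end{equation}

\medskip\noindent{\bf Estimates on $\cG$.}
Let $x\in\cG$ and $z\in\cD\cup\cN$. The resolvent expansion gives
\begin{align*}
R^e_{ij}={}&R_{ij}+H_{ij}(R_{ii}R_{jj}+R_{ij}^2)+n^{-1}(3R_{ii}R_{jj}R_{ij}+R_{ij}^3)\\
&+n^{-1}H_{ij}\big(R_{ii}^2R_{jj}^2+O(|R_{ij}|^2)\big)+O(n^{-2}).
\end{align*}
In particular $R^e_{ij}=R_{ij}+m^2H_{ij}+\Op(n^{-1/2}\Psi)$. We need three sums over $i\ne j$.

First, the bounds on $\<\one,R\one\>$, $\tr R$ and $\Sigma$ give
\begin{equation}\label{eq:s1}
\sum R^e_{ij}\preceq n^{3/2}\Psi .
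\end{equation}

Second, $\tr HR=n+z\tr R$, so
\begin{align*}
Q(z):=\sum H_{ij}R^e_{ij}={}&n+z\tr R+\frac{(\tr R)^2}n+\frac{\tr R^2-2\sum_iR_{ii}^2}n\\
&+\frac{3m^2}n\tr HR+m^4+\Op(\sqrt n\Psi^2+\Psi).
\end{align*}
Since $1+zm+m^2=0$, this shows that $Q(z)\preceq n\Psi$. On $\mathcal C$ it shows that, for a deterministic function $q$,
\begin{equation}\label{eq:s2}
Q(\zeta)=(w-1/w)(\tr R(\zeta)-nw)+q(\zeta)+\Op(n^{-1/2}).
\end{equation}

Third, write $m=m(z)$ and $\Psi=\Psi(z)$. The resolvent identity gives
\[
n^{-1}\tr R(\zeta)R(z)=\frac{w-m}{\zeta-z}+\Op(\Psi)=\frac{wm}{1-wm}+\Op(\Psi);
\]
when $z$ is close to $\zeta$, the error is bounded by Cauchy's estimate. Also $n^{-1}\tr HR(z)=-m^2+\Op(\Psi)$. Hence
\begin{equation}\label{eq:s3}
\frac1n\sum R^e_{ij}(\zeta)R^e_{ij}(z)=\frac{wm}{1-wm}-wm-(wm)^2+\Op(\Psi)=\frac{(wm)^3}{1-wm}+\Op(\Psi).
\end{equation}

\medskip\noindent{\bf The shift.}
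Flipping $x_e$ changes $\cL_H(z)$ by $-4H_{ij}R^e_{ij}+O(n^{-3/2})$. (On $\cN$, we define the change of $\cL_H$ as the sum of the principal logarithms of the successive determinant ratios.) By \eqref{eq:s1} and \eqref{eq:s3}, the drift of $\cL_H(z)$ at a point of $\cG$ is
\begin{align*}
-2\omega Q(z)+\frac{2\theta}{\sqrt n}\sum_{i\ne j}b_eR^e_{ij}(z)+\Op(n^{-1/2})
&=\theta\Big\<\!\!\Big\<\varphi(1/w)\frac{(wm)^3}{1-wm}\Big\>\!\!\Big\>+\Op(\Psi)\\
&=\theta\varphi(m)+\Op(\Psi).
\end{align*}
By \eqref{eq:s1} on $\mathcal C$, the drift of $\Sigma$ is $-2\omega\Sigma+2\theta\sum_eb_e=\theta\binom L2+\Op(\sqrt n)$.

The total jump rate is $\Op(n)$. The jumps of $\cL_H$ are $\Op(n^{-1/2}\Psi)$ and those of $\Sigma$ are $\pm2$. Let $\tau$ be the exit time from $\cG$. By Freedman's martingale inequality, w.o.p., for all $t\le\min(\tau,1)$ and $z\in\cD\cup\cN$,
\begin{equation}\label{eq:shift}
\cL_{H(t)}-\cL_{H(0)}=\theta t\varphi(m)+\Op(\Psi),\qquad\Sigma(x(t))-\Sigma(x(0))=\theta t\tbinom L2+\Op(\sqrt n).
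\end{equation}

\medskip\noindent{\bf The likelihood ratio.}
For $\lambda$ inside $\mathcal C$ let
\[
h(\lambda)=\frac12\Big\<\!\!\Big\<\frac{\varphi(1/w)(w-1/w)}{\lambda-\zeta}\Big\>\!\!\Big\>=-\frac12\log(1-\beta\lambda+\beta^2)-\frac{\beta\lambda}2-\frac{\beta^2(\lambda^2-2)}4 .
\]
The second form follows from the generating function of the Chebyshev polynomials. Multiply $h$ by a fixed smooth cutoff that equals one near $[-2,2]$ and is supported inside $\mathcal C$. By \eqref{eq:s2}, on $\cG$,
\begin{equation}\label{eq:V}
V=2b\Sigma+\tr h(H)+a_n+\Op(n^{-1/2}),
\end{equation}
where $a_n$ is deterministic.

Under $\P_0$ we have $\E V=0$ and $|V|\le n^2$. Flipping $x_e$ changes $\tr h(H)$ by $O(n^{-1/2}|h'(H)_{ij}|+1/n)$. So the Efron--Stein inequality bounds the variance of $2b\Sigma+\tr h(H)$ by a constant. Hence $V$ is tight under $\P_0$.

Differentiate \eqref{eq:shift} in $z$ on $\mathcal C$, using Cauchy's estimate. Since $\tr R=-\cL_H'$ and $d\zeta/dw=(1-w^2)/w^2$, the quantity $(w-1/w)\tr R(\zeta)$ increases by $\theta t\,w\varphi'(w)+o(1)$. Moreover
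\[
2b\tbinom L2+\tfrac12\<\!\<\varphi(1/w)\,w\varphi'(w)\>\!\>=\sigma_\beta^2+o(1).
\]
So \eqref{eq:V} gives, w.o.p.,
\begin{equation}\label{eq:Vt}
V(x(t))=V(x(0))+\theta t\sigma_\beta^2+o(1)\qquad\text{uniformly for }t<\tau,\ t\le1 .
\end{equation}

In particular, w.h.p.\ $|\Lambda_t|\le2\log n$ up to time $\min(\tau,1)$. By \eqref{eq:dens}, the expected number of jumps into $\cG^c$ at times when $|\Lambda_t|\le2\log n$ is at most $n^4\P_0(\cG^c)=o(1)$. Hence $\tau>1$ w.h.p., and under $\mathsf P_\theta$
\begin{equation}\label{eq:Lam}
\Lambda_1=V(x(0))+\theta\sigma_\beta^2/2+o(1)\quad\text{in probability}.
\end{equation}

Thus $\Lambda_1$ is tight under every $\mathsf P_\theta$, and therefore under every $\mathsf Q_\theta$. By \eqref{eq:LR}, the variable $e^{-\theta\Lambda_1}$ has mean one under $\mathsf P_\theta$, and tightness under $\mathsf Q_\theta$ makes it uniformly integrable. Suppose $\beta$ converges, and denote its limit again by $\beta$. Then any subsequential limit $X$ of $V$ under $\P_0$ satisfies $\E e^{-\theta X}=e^{\theta^2\sigma_\beta^2/2}$ for all $|\theta|\le1$. That is,
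\begin{equation}\label{eq:clt}
V\Rightarrow{\sf N}(0,\sigma_\beta^2)\quad\text{under }\P_0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:meso}]
Run the chain with $\theta=1$. Let $G_0'=x(1)$ if $\Lambda_1\le2\log n$, and $G'_0=x(0)$ otherwise. Then $G_0'=x(1)$ w.h.p. By \eqref{eq:dens}, its law is at most $(n^2+1)\P_0$. By \eqref{eq:dens} and the tightness of $\Lambda_1$, this law is contiguous with respect to $\P_0$.

By \eqref{eq:LR}, its total variation distance from $\P_0$ is at most $\E(1-e^{-\Lambda_1})_++o(1)$. When $\beta$ converges, \eqref{eq:Lam} and \eqref{eq:clt} give $\Lambda_1\Rightarrow{\sf N}(\sigma_\beta^2/2,\sigma_\beta^2)$. The bound then tends to $1-2\Phi(-\sigma_\beta/2)$.

Let $G_0$ be $x(0)$ with a clique planted on a random set $U$. Its law is at most $2^{L^2/2}\P_0\le e^n\P_0$, so it is admissible by Lemma~\ref{lem:plant}. Planting increases $\Sigma$ by $\binom L2+\Op(\sqrt n)$ w.o.p. Comparing with \eqref{eq:shift} gives the claim about $\Sigma$. Finally, \eqref{eq:meso} follows from Lemma~\ref{lem:plant}, \eqref{eq:shift} and \eqref{eq:comp}.
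\end{proof}

\subsection{Proof of Theorem \ref{thm:error}}

The lower bound follows from \eqref{eq:risk} and Theorem~\ref{thm:main}(b). For the upper bound, consider graphs on $n$ vertices and the statistic
\[
W(t)=\beta^2t_1+\sum_{i\ge2}h\Big(\frac{2t_i+1}{\sqrt n}\Big).
\]
Since $\sum_i\Delta_i=O(\sqrt n)$, passing to a $\delta$-approximation changes $W$ by $O(\delta)=o(1)$.

On $\cG$, differentiating \eqref{eq:comp} along $\mathcal C$ shows that $\sum_ah(\nu_a)-\tr h(H)$ is deterministic up to $o(1)$. With Lemma~\ref{lem:typ}(b) and \eqref{eq:V}, this gives $W=V+a_n'+o(1)$ on $\cG$, for a deterministic $a_n'$. By \eqref{eq:clt} and \eqref{eq:Vt}, $W-a'_n$ converges in law to ${\sf N}(0,\sigma_\beta^2)$ under $\P_0$, and to ${\sf N}(\sigma_\beta^2,\sigma_\beta^2)$ for $G_0'$.

It remains to compare $G_0'$ with the planted graph $G_0$. By Lemma~\ref{lem:apriori}, the derivative of $\cL_{H_\perp}-\cL_{H'_\perp}$ is $\Op(1)$ on $\mathcal C$. By \eqref{eq:meso} and Cauchy's estimate, it is $\Op(n^{-1/8})$ where $|\eta|\ge n^{-1/8}$. The integral formula for $h$ then gives $\sum_a[h(\nu_a)-h(\nu'_a)]=o(1)$. Also $\Sigma(G_0)-\Sigma(G_0')=o(n)$. So $W(G_0)=W(G'_0)+o(1)$ w.h.p., and the test ${\bf1}\{W>a'_n+\sigma_\beta^2/2\}$ has $\delta$-risk tending to $2\Phi(-\sigma_\beta/2)$. \qed

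\subsection{Some remarks and consequences}\label{sec:remarks}

\noindent{\bf Tightness of the threshold.}
For $L\ge(1+\eps)\sqrt n$ the second eigenvalue separates from the bulk by order $\sqrt n$ \cite{AKS,Nad}, so the test that thresholds it is stable. Thus $\sqrt n$ is the exact threshold for stable spectral tests. Message passing succeeds above $\sqrt{n/e}$ in nearly linear time \cite{DM}. It is therefore strictly stronger than every stable spectral test, whatever the running time of the latter.

\medskip\noindent{\bf Exact eigenvalues.}
Xiang \cite[Theorem 1.1]{Xiang} proved that, w.h.p., $G(n,1/2)$ is determined up to isomorphism by its spectrum together with that of its complement. Consider the test that accepts when some graph with the two observed spectra has a clique of size $L$. It always accepts under $\P_{1,L}$. For $L\ge(2+\eps)\log_2n$, it rejects w.h.p.\ under $\P_0$. Hence, for the pair of spectra, the threshold is $2\log_2n$ at infinite precision and $\sqrt n$ at the precision of Theorem~\ref{thm:main}. For the adjacency spectrum alone, the first statement would follow from Haemers' conjecture.

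\section{Related work}\label{sec:related}

The closest work is \cite{MRZ}, which treats Gaussian noise and poses the question studied here. Onatski, Moreira and Hallin \cite{OMH} earlier found the limiting power of eigenvalue tests in Gaussian covariance models. Perry, Wein, Bandeira and Moitra \cite{PWBM} bound all tests in spiked Wigner models. Linear spectral statistics are known to be optimal in several subcritical models \cite{BM,CL,MW}, and our function $h$ has the logarithmic form familiar from that work. In particular, Banerjee and Ma \cite{BM} relate such statistics to signed cycle counts in block models.

Arguments that bound the likelihood ratio of the whole graph cannot apply to the planted clique, because that ratio is singular. Chen and Li \cite{ChenLi} relate the failure of eigenvalue tests to low-degree hardness. That does not locate the present threshold, since signed subgraph counts detect cliques of size $\beta\sqrt n$ with $\beta<1$ \cite{KM}. For lower bounds against the sum-of-squares hierarchy, see \cite{BHK}.

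Local universality theorems, such as \cite{TV,BEYY}, describe a bounded or slowly growing number of eigenvalues at a time. A bound on all stable tests requires all of them jointly.

Several ingredients of our proof adapt known ideas.
\begin{itemize}
\item Driving two spectra by the same noise, and exploiting a maximum principle, comes from the coupling of Dyson Brownian motions in \cite{BEYY,Bou}. Step 2 is a discrete version of the method of characteristics used in \cite{HL,Bou}.
\item Himwich \cite{Him} compares Wigner matrices that differ in their last rows, for local statistics.
\item Lemma~\ref{lem:gauss} combines Lindeberg's method with Gaussian smoothing and Hermite polynomials, in the spirit of \cite{Bonis}, and with the use of posterior replicas. Its gain comes from conditioning only on the rounded spectrum.
\item Identity \eqref{eq:LR} is the time reversal formula for entropy production \cite{LS}.
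\item Conjugation by random signs is Seidel switching, which is also used in \cite{Xiang}.
\end{itemize}

\section{Conclusion}

We have determined the threshold and the limiting error of stable eigenvalue tests for the planted clique problem, at a precision finer than the eigenvalue spacing.

Several questions remain. The first is whether the threshold is still $\sqrt n$ when the eigenvalues are known to within $n^{-C}$, for every $C$. At that precision the integrality of $\tr A^k$ becomes visible, so a Gaussian approximation alone cannot suffice. The second is to extend Corollary~\ref{cor}(b), which covers all tests, to independent errors smaller than the spacing. The third is to decide whether the exact adjacency spectrum detects cliques of size $o(\sqrt n)$, a statement weaker than Haemers' conjecture. Finally, it would be interesting to treat planted colorings and communities in sparse graphs.

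\end{document}
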